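# Global branches with prescribed intersection numbers for $n$ coupled Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch found $2^{n-1}-1$ global branches, each with only two distinct profiles, at the bifurcation points of the locked branch of the $n$-component cubic Schrödinger system. Their global behaviour was left open. We determine it in the radial setting. Each branch splits into two unbounded halves. For $n\ge3$ these blow up at an explicit finite coupling, at which secondary bifurcation points accumulate. We construct continua that start on the locked branch, reach $\beta=-\infty$, and eventually have $n$ pairwise non-proportional components with exactly prescribed intersection numbers. The self-interaction constants are arbitrary, and the resulting ranges of the coupling are sharp.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and $\mu_1,\dots,\mu_n>0$. The $\mu_j$ are not assumed to be ordered, so every result can be applied after any relabelling. For $\beta<\mu_*:=\min_j\mu_j$ consider

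$$Lu_j=\mu_ju_j^3+\beta\sum_{i\ne j}u_i^2u_j,\qquad u_j\in H^1_0(\Omega),\qquad L=-\Delta+a. \tag{1}$$

A solution $(\beta,u)$ is *positive* if all $u_j>0$. Except in Theorem D, we assume one of the following.

* **(B)** $\Omega$ is a bounded interval ($N=1$), or a ball or annulus ($N=2,3$). The potential $a\in L^\infty$ is radial, and the first Dirichlet eigenvalue $\Lambda$ of $L$ is positive.
* **(R)** $\Omega=\mathbb R^N$ with $N=2,3$, and $a\equiv1$. Here we put $\Lambda=1$.

All functions are radial, which means no restriction when $N=1$. We view them as functions of $r\in(R_0,R_1)$, and $z(\phi)$ is the number of zeros in this open interval. Let $X$ be the radial subspace of $H^2\cap H^1_0$. Define a continuous functional on $X$ by $\ell(\phi)=\phi(0)$ for a ball or $\mathbb R^N$, and by $\ell(\phi)=\phi'(R_0)$ otherwise.

Put

$$v_j=\sqrt{\mu_j-\beta}\,u_j,\qquad p_j=v_j^2+\beta|u|^2,\qquad q_{ij}=v_i^2+v_iv_j+v_j^2+\beta|u|^2 .$$

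Since $p_iv_i-p_jv_j=q_{ij}(v_i-v_j)$, system (1) is equivalent to the first of the following equations and implies the second:

$$Lv_j=p_jv_j,\qquad L(v_i-v_j)=q_{ij}(v_i-v_j). \tag{2}$$

The weighted differences come from [2], and (2) expresses the hidden symmetry of [1]. Two components $u_i,u_j$ of a positive solution are proportional if and only if $v_i=v_j$. For a partition $\mathcal P$ of $\{1,\dots,n\}$, a positive solution is *$\mathcal P$-locked* if $v_i=v_j$ within each block. It is *locked* if all $v_j$ agree.

For $\emptyset\ne A\subset\{1,\dots,n\}$ let

$$g_A(\beta)=1+\beta\sum_{j\in A}\frac1{\mu_j-\beta}.$$

This function is strictly increasing. If $|A|\ge2$, it has a unique zero $\theta_A<0$. If $|A|=1$, it is positive and we set $\theta_A=-\infty$. A direct computation gives $\theta_{\{i,j\}}=-\sqrt{\mu_i\mu_j}$. Write

$$\theta_{\mathcal P}=\max_{A\in\mathcal P}\theta_A,\qquad g=g_{\{1,\dots,n\}},\qquad \bar\beta=\theta_{\{1,\dots,n\}}.$$

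Let $W$ be the set of positive solutions $w\in X$ of $Lw=w^3$. For $a\equiv1$ it is a single point [8, 10, 16]. The locked solutions form the curves

$$\mathcal T_w:\quad v_1=\dots=v_n=g(\beta)^{-1/2}w,\qquad \bar\beta<\beta<\mu_*,\quad w\in W.$$

On $\mathcal T_w$ we have $q_{ij}=f(\beta)w^2$, where $f=1+2/g$ decreases from $\infty$ to $1$. Let $1=\sigma_0<\sigma_1<\cdots$ be the eigenvalues of $L\psi=\sigma w^2\psi$. For $h\ge1$ put $\beta_h=f^{-1}(\sigma_h)$, and let $x_h$ be the point of $\mathcal T_w$ over $\beta_h$. These objects depend on $w$. Our index $h$ is $k-1$ in the notation of [1].

### 1.2 Previous results

**Bifurcation.** For nondegenerate $w$, Bartsch [1] proved that every $x_h$ is a bifurcation point. If $\sigma_h$ has odd multiplicity, as it does in the radial case, a global branch $\mathcal S_h^A$ of $\{A,A^c\}$-locked solutions bifurcates for each of the $2^{n-1}-1$ two-block partitions. He left open whether these branches are unbounded, in which direction, and whether they return to $\mathcal T_w$ [1, Remarks 4.3 and 5.7].

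Bartsch, Tian and Wang [3] obtained analogous results for indefinite $L$, including disjointness of radial branches with different $h$. They note the lack of global results for solutions with all components independent.

**Two components.** For $n=2$, Bartsch, Dancer and Wang [2] showed that the radial branches cover $(-\infty,\beta_h)$ and satisfy $z(v_1-v_2)=h$. See also Wei–Weth [20] and Dancer–Wei–Weth [6] for $\mu_1=\mu_2$, Quittner [14] for a priori bounds, and Li–Miyagaki–Wang [11] for nodal branches.

**More components.** Terracini and Verzini [18] constructed multipulse radial solutions for sufficiently strong repulsion. Tian and Wang [19] obtained multiplicity for symmetric systems.

The most precise intersection results I know are those of Li and Wang [12]. They assume $\mu_j\equiv1$, $\beta\le-1$ and a bounded radial domain, and form groups of components of a common prime size. In their positive solutions, components from different groups intersect once. Within a group, the intersection numbers lie in windows $[K_s+2,K_{s+1}+1]$, where $K_s$ grows geometrically.

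The recent synchronization theorems [4, 5] concern attractive couplings.

### 1.3 New results

A *pattern* is a vector $\mathbf k\in\{1,2,\dots,\infty\}^{n-1}$ with $\kappa:=\min_lk_l<\infty$. For $i<j$ put

$$k_{ij}=\min\{k_i,\dots,k_{j-1}\}.$$

Let $\mathcal P(\mathbf k)$ be the partition in which $i<j$ share a block exactly when $k_{ij}=\infty$. Put $\theta_{\mathbf k}=\theta_{\mathcal P(\mathbf k)}$. Thus $\theta_{\mathbf k}=-\infty$ exactly when all $k_l$ are finite.

Let $\Sigma_{\mathbf k}\subset(-\infty,\mu_*)\times X^n$ be the set of positive solutions such that, for all $i<j$, one of the following holds:

* $v_i\ne v_j$, $\ \ell(v_i)>\ell(v_j)$ and $z(v_i-v_j)=k_{ij}<\infty$;
* $v_i=v_j$, and $L-q_{ij}$ has radial Morse index at most $k_{ij}$.

**Theorem A.** *For every pattern $\mathbf k$ the following hold.*

(a) *$\Sigma_{\mathbf k}$ lies over $(\theta_{\mathbf k},\mu_*)$, and it has a connected component $\mathcal C_{\mathbf k}$ whose projection to the $\beta$-axis is this whole interval.*

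(b) *$\Sigma_{\mathbf k}$ is compact over compact subintervals. If $\theta_{\mathbf k}>-\infty$, then $\|u\|_\infty\ge c(\beta-\theta_{\mathbf k})^{-1/2}$ on $\Sigma_{\mathbf k}\cap\{\beta<0\}$ for some $c>0$.*

(c) *If $i<j$, then $v_i\neq v_j$ at every point of $\Sigma_{\mathbf k}$ with $\beta\le\theta_{\{i,\dots,j\}}$.*

(d) *For $w\in W$, the set $\Sigma_{\mathbf k}\cap\mathcal T_w$ is the arc $\beta\ge\beta_\kappa$, and $\mathcal C_{\mathbf k}$ contains such an arc. If $W=\{w\}$, then $\mathcal C_{\mathbf k}$ is unique, and*
$$\mathcal B_{\mathbf k}:=(\mathcal C_{\mathbf k}\setminus\mathcal T_w)\cup\{x_\kappa\}$$
*is closed, connected, and covers $(\theta_{\mathbf k},\beta_\kappa]$.*

No nondegeneracy of $w$ is assumed.

Call a symmetric array $(z_{ij})_{i\ne j}$ of positive integers *ultrametric* if $z_{ij}\ge\min(z_{il},z_{lj})$ for all distinct $i,j,l$.

**Theorem B.** *Fix $\beta<\mu_*$.*

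(a) *The following holds if and only if $\beta\le-\max_l\sqrt{\mu_l\mu_{l+1}}$: for all positive integers $k_1,\dots,k_{n-1}$ there is a positive solution with*
$$\ell(v_1)>\dots>\ell(v_n),\qquad z(v_i-v_j)=k_{ij}\quad(i<j).$$

(b) *Every ultrametric array is the array $(z(v_i-v_j))$ of some positive solution if and only if $\beta\le-\max_{i\ne j}\sqrt{\mu_i\mu_j}$.*

(c) *There is an unbounded sequence of positive radial solutions if and only if $\beta\le\bar\beta$.*

In the range of (b), relabelling in (a) gives at least $n!\,K^{n-1}$ solutions with pairwise non-proportional components and all intersection numbers at most $K$.

Now assume $W=\{w\}$. We take $\mathcal S_h^A$ to be maximal: it is the component of $x_h$ in the closure of the set of $\{A,A^c\}$-locked solutions that are not locked. Relabel so that $A=\{1,\dots,m\}$, and let $\mathcal B_h^A$ be $\mathcal B_{\mathbf k}$ for the pattern with $k_m=h$ and all other entries infinite.

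**Theorem C.** *Assume $W=\{w\}$.*

(a) *$\mathcal S_h^A=\mathcal B_h^A\cup\mathcal B_h^{A^c}$. The $2^n-2$ branches $\mathcal B_h^A$ are unbounded, and they meet each other and $\mathcal T_w$ only at $x_h$. Each covers $(\theta,\beta_h]$, where $\theta=\max(\theta_A,\theta_{A^c})$. For $n\ge3$, $\theta$ is finite, and the branch blows up as $\beta\downarrow\theta$ and nowhere else.*

(b) *Let $\mathbf k$ have an infinite entry, and let $\mathbf k^K$ be obtained by replacing every $\infty$ by $K$. For each $K$ larger than all finite $k_l$, there is a point of $\mathcal B_{\mathbf k}\setminus\mathcal T_w$ that is a limit of points of $\mathcal B_{\mathbf k^K}$ which are not $\mathcal P(\mathbf k)$-locked. The parameters of these secondary bifurcation points tend to $\theta_{\mathbf k}$ as $K\to\infty$.*

So the covering theorem of [2] is false for Bartsch's branches when $n\ge3$. It holds instead for the continua $\mathcal B_{\mathbf k}$ with finite $\mathbf k$.

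Two conclusions need no radial symmetry.

**Theorem D.** *Assume the general setting of [1]: $L$ is positive on a domain in $\mathbb R^N$, $N\le 3$, and its energy space $E$ (possibly of group-invariant functions) embeds compactly in $L^4$.*

(a) *$\mathcal P$-locked solutions exist only for $\beta>\theta_{\mathcal P}$.*

(b) *Let $w$ be nondegenerate, let $\sigma_h$ be simple with eigenfunction $\psi$, and suppose $\int w\psi^3\ne0$. Then near $x_h$ the solution set consists of $\mathcal T_w$ and exactly $2^{n-1}-1$ curves.*

Under the hypotheses of (b), local analysis at $x_h$ cannot produce three distinct profiles. Our method is global instead. We write the alternative defining $\Sigma_{\mathbf k}$ as a complementarity problem, so that a single Leray–Schauder degree passes through all the successive bifurcations.

Theorems A–C concern radial solutions only. We do not remove the parity hypothesis of [1] on nonsymmetric domains, and we do not claim that only ultrametric arrays occur.

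## 2. Preliminaries

Let $Z$ be the space of radial continuous functions on $\overline\Omega$, vanishing at infinity in case (R), with the sup norm. The embedding $X\subset Z$ is compact; in case (R) this uses the uniform decay of radial $H^1$ functions. Hence cubic monomials define completely continuous maps $X^n\to L^2$. Also $L:X\to L^2_{\rm rad}$ is an isomorphism. Therefore bounded sets of solutions of (1) are relatively compact in $\mathbb R\times X^n$.

Put $\rho=e^{-|x|}$. For $q\in Z$ consider the eigenvalue problem

$$(L-q)\phi=\lambda\rho\phi,\qquad\phi\in X.$$

For $M$ large, locally uniformly in $q$, we have $a-q+M\rho\ge\frac12$. The operator $(L-q+M\rho)^{-1}\rho$ is then compact on $X$, symmetric in $L^2(\rho\,dx)$, and norm-continuous in $q$. An eigenfunction with $\ell(\phi)=0$ vanishes by ODE uniqueness. Sturm–Liouville theory [21], perturbation of simple eigenvalues and the min–max principle give the following standard facts.

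* **(S1)** The eigenvalues $\lambda_0(q)<\lambda_1(q)<\cdots\to\infty$ are simple. The eigenfunction $\phi_h(q)$ has exactly $h$ zeros, all simple. We normalize it by $\|\phi_h\|_\infty=1$ and $\ell(\phi_h)>0$.
* **(S2)** The maps $\lambda_h:Z\to\mathbb R$ and $\phi_h:Z\to X$ are continuous. In particular, on a given compact subset of $Z$ we have $\lambda_h>0$ for all large $h$.
* **(S3)** $\lambda_h(q)\ge0$ if and only if $L-q$ has radial Morse index at most $h$. If $q\le\tilde q$ and $q\ne\tilde q$, then $\lambda_0(\tilde q)<\lambda_0(q)$.

Simplicity and continuity imply:

* **(S4)** If $q^\nu\to q$, $\lambda_h(q)=0$, and $0$ is an eigenvalue for each $q^\nu$, then $\lambda_h(q^\nu)=0$ for large $\nu$.

Set $\lambda_\infty\equiv+\infty$. By (2), (S1) and (S3), a positive solution lies in $\Sigma_{\mathbf k}$ exactly when, for all $i<j$,

$$\ell(v_i-v_j)\ge0,\qquad\lambda_{k_{ij}}(q_{ij})\ge0,\qquad\text{and}\qquad \big(v_i=v_j\ \text{ or }\ \lambda_{k_{ij}}(q_{ij})=0\big). \tag{3}$$

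**Lemma 1.** *The positive solutions are open and closed in the set of all solutions of (1) with $\beta<\mu_*$.*

*Proof.* For a solution, $v_j>0$ is equivalent to $\lambda_0(p_j)=0$ together with $\ell(v_j)>0$. Openness follows from (S4).

A limit of positive solutions has $v_j\ge0$ and $\lambda_0(p_j)=0$ for all $j$. Since $\lambda_0(0)>0$, some $v_i\ne0$. If some $v_j=0$, then $p_j\le p_i$ and $p_j\ne p_i$, contradicting (S3). So every $v_j$ is a first eigenfunction and is positive. ∎

In particular, $\Sigma_{\mathbf k}$ is closed in $(-\infty,\mu_*)\times X^n$.

**Lemma 2.** *If a positive solution with $\beta<0$ has $v_j=v$ for all $j\in A$, then $\beta>\theta_A$ and $g_A(\beta)\|v\|_\infty^2\ge\Lambda$.*

*Proof.* For $j\in A$ we have $p_j=g_Av^2+\beta\sum_{i\notin A}u_i^2\le g_Av^2$. Hence

$$0<\int(|\nabla v|^2+av^2)\le g_A(\beta)\int v^4. \tag{4}$$

Both claims follow. ∎

## 3. A priori bounds

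Fix a partition $\mathcal P$. Call $i,j$ *separated* if they lie in different blocks. We regard $p_j$ and $q_{ij}$ as quadratic polynomials on $\mathbb R^n$, depending continuously on $\beta\le\mu_*$. Put $Q(U)=\sum_jp_j(U)U_j^2$, so that $\partial_jQ=4p_jU_j$.

Consider

$$-U_j''-\frac{d-1}{r}U_j'=p_j(U)U_j,\qquad U_j\ge0. \tag{5}$$

Call $U$ *stable* on an open interval if

$$\int\big(\phi'^2-q_{ij}(U)\phi^2\big)r^{d-1}dr\ge0$$

for all separated $i,j$ and all $\phi\in C^1_c$ supported in that interval.

**Lemma 3 (Liouville theorem).** *Let $\theta_{\mathcal P}<\beta\le\mu_*$. Let $U$ be a bounded solution of (5) that is stable on some $(R,\infty)$. Then $U=0$ in each of the following cases:*

1. *$d=1$, on $\mathbb R$;*
2. *$d=1$, on $[0,\infty)$, with $U(0)=0$;*
3. *$d\in\{2,3\}$, on $[0,\infty)$, with $U'(0)=0$.*

*Proof. Step 1: $d=1$ and $U$ is stable on all of $\mathbb R$.* If $\beta\ge0$, then $-U_j''\ge\mu_jU_j^3$. A bounded concave function on $\mathbb R$ is constant, so $U=0$.

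Let $\beta<0$ and $V_j=\sqrt{\mu_j-\beta}\,U_j$. Suppose $U_i\not\equiv0$, so that $U_i>0$. Let $A$ be the block containing $i$. The equation gives

$$\int\big((U_i\eta)'^2-p_iU_i^2\eta^2\big)=\int U_i^2\eta'^2\qquad(\eta\in C_c^1).$$

For $j\notin A$, stability therefore yields

$$\int V_j(V_i+V_j)U_i^2\eta^2\le\int U_i^2\eta'^2 .$$

Take $\eta=\eta_0(\cdot/T)$ with $\eta_0=1$ near $0$, and let $T\to\infty$. The right side is $O(1/T)$, so $V_j=0$ for all $j\notin A$.

Put $c_j=-\beta/(\mu_j-\beta)>0$. Summing over $A$ and using Chebyshev's sum inequality, we get

$$-\Big(\sum c_jV_j\Big)''=\sum c_jV_j^3-\sum c_jV_j^2\sum c_jV_j\ge\Big(1-\sum c_j\Big)\sum c_jV_j^3 .$$

(Weighted sums of this kind are used in [17].) Here $1-\sum_A c_j=g_A(\beta)>0$. Concavity again forces $U=0$, a contradiction.

*Step 2: cases 1 and 2.* Every limit of translates $U(r_\nu+\cdot)$ with $r_\nu\to\infty$ is stable on $\mathbb R$, hence zero. So $U\to0$ at $+\infty$, and by the equation also $U'\to0$. The conserved energy $H=\frac12|U'|^2+\frac14Q(U)$ is therefore zero.

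In case 2 this gives $U'(0)=0$, so $U=0$. In case 1 it gives $(\frac12|U|^2)''=|U'|^2-Q=3|U'|^2$. The bounded convex function $|U|^2$ is then constant, hence zero.

*Step 3: case 3.* We first show that $r|U(r)|$ is bounded, by the doubling argument of [13]. Suppose $r_\nu|U(r_\nu)|\to\infty$; then $r_\nu\to\infty$. Let $s_\nu$ maximize

$$\big(r_\nu/2-|r-r_\nu|\big)\,|U(r)|\qquad\text{on } |r-r_\nu|\le r_\nu/2.$$

Put $\delta_\nu=r_\nu/2-|s_\nu-r_\nu|$ and $M_\nu=|U(s_\nu)|$. Then $s_\nu M_\nu\ge\delta_\nu M_\nu\to\infty$, and $|U|\le2M_\nu$ for $|r-s_\nu|\le\delta_\nu/2$. A subsequence of $M_\nu^{-1}U(s_\nu+\cdot/M_\nu)$ converges to a nonzero bounded solution with $d=1$ that is stable on $\mathbb R$. This contradicts Step 1.

Thus $|U|\le C/r$ and $|(r^{d-1}U')'|\le Cr^{d-4}$. By the mean value theorem, each $U_j'$ is $O(r^{-2})$ somewhere in $[r,2r]$. Integrating gives $|U'(r)|\le C/r^2$. Finally, we have the Pohozaev identity

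$$\big(4r^dH+d\,r^{d-1}U\cdot U'\big)'=(4-d)r^{d-1}|U'|^2 .$$

The bracket vanishes at $0$ and is $O(r^{d-4})$ at infinity. Hence $U'=0$, and so $U=0$. ∎

**Proposition 4.** *Let $K\in\mathbb N$ and let $J\subset(\theta_{\mathcal P},\mu_*]$ be compact. The positive solutions with $\beta\in J\setminus\{\mu_*\}$ and $\lambda_K(q_{ij})\ge0$ for all separated $i,j$ form a bounded subset of $\mathbb R\times X^n$.*

*Proof. Step 1: the $L^\infty$ bound.* We use the blow-up method of [9]. Suppose $M_\nu=\max|u^\nu|=|u^\nu(r_\nu)|\to\infty$ and $\beta^\nu\to\beta\in J$. We pass to subsequences freely.

If $N\ge2$ and $M_\nu r_\nu$ is bounded, then $M_\nu^{-1}u^\nu(\cdot/M_\nu)$ converges in $C^1_{\rm loc}$ to a solution as in case 3, with $d=N$.

Otherwise consider $M_\nu^{-1}u^\nu(r_\nu+\cdot/M_\nu)$. The first-order coefficient and the rescaled potential tend to zero. The rescaled functions are locally bounded in $W^{2,\infty}$ up to the boundary. After a translation and reflection if necessary, the limit is a solution as in case 1 or 2.

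In all cases the limit satisfies $\max|U|=1$. By Lemma 3, $U$ is not stable on any $(R,\infty)$. So there are infinitely many disjointly supported test functions violating stability, and $K+1$ of them belong to the same separated pair $i,j$. Scaling them back shows that $L-q^\nu_{ij}$ has radial Morse index at least $K+1$ for large $\nu$. This contradicts (S3).

In case (B), the equation now gives the bound in $X^n$. In case (R) it remains to bound $\|u\|_2$. All constants below are uniform over the family.

*Step 2: decay of the energy in case (R).* Put $H=\frac12|u'|^2-\frac12|u|^2+\frac14Q(u)$. Then $H'=-\frac{N-1}r|u'|^2$, $H(0)\le C$ and $H(\infty)=0$. Hence

$$0\le H\le C,\qquad |u'|\le C,\qquad\int_0^\infty|u'|^2\,\frac{dr}r\le C.$$

Direct differentiation gives

$$(r^{N-1}u\cdot u')'=r^{N-1}\big(3|u'|^2-|u|^2-4H\big), \tag{6}$$

$$(r^NH)'=r^{N-1}\big(NH-(N-1)|u'|^2\big). \tag{7}$$

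Multiply (6) by $r^{-N}$ and integrate over $(1,R)$. The left side becomes $[u\cdot u'/r]_1^R+N\int_1^R u\cdot u'\,r^{-2}dr=O(1)$. Since $H$ is nonincreasing,

$$H(R)\log R\le\int_1^RH\,\frac{dr}r\le C. \tag{8}$$

*Step 3: there is a uniform $R_*$ with $H\le\frac14|u|^2$ on $[R_*,\infty)$.* Otherwise there are solutions $u^\nu$ and radii $r_\nu\to\infty$ with

$$\varepsilon_\nu^2:=H_\nu(r_\nu)>\tfrac14|u^\nu(r_\nu)|^2.$$

By (8), $\varepsilon_\nu\to0$. The functions $U^\nu=u^\nu(r_\nu+\cdot)/\varepsilon_\nu$ have bounded Cauchy data at $0$. By continuous dependence, a subsequence converges in $C^1_{\rm loc}(\mathbb R)$ to a nonnegative solution of $U''=U$ with $|U'(0)|^2-|U(0)|^2=2$.

But then $U_j=A_je^t+B_je^{-t}$ with $A_j,B_j\ge0$, so $U_j'^2-U_j^2=-4A_jB_j\le0$. This is a contradiction.

*Step 4: the $L^2$ bound.* Integrate (6) and (7) over $(0,\infty)$. The boundary terms vanish along a sequence, because $r^{N-1}(H+|u\cdot u'|)$ is integrable. Eliminating $\int r^{N-1}|u'|^2$ and using Step 3, we obtain

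$$\int_0^\infty r^{N-1}|u|^2=\frac{4-N}{N-1}\int_0^\infty r^{N-1}H\le CR_*^N+\frac12\int_0^\infty r^{N-1}|u|^2 .$$

So $u$ is bounded in $L^2$, and then in $X^n$ by (1). ∎

**Lemma 5.** *There is $\beta^*\in(0,\mu_*)$ such that every positive solution with $\beta^*\le\beta<\mu_*$ is locked and satisfies $\lambda_1(q_{ij})>0$ for all $i\neq j$.*

*Proof.* Take any positive solutions with $\beta^\nu\uparrow\mu_*$. Proposition 4 with the one-block partition gives a convergent subsequence. In the limit, $\lambda_0(v_j^2+\mu_*|u|^2)=0$ for all $j$.

For an index with $\mu_j=\mu_*$ we have $v_j=0$, so $\lambda_0(\mu_*|u|^2)=0$. By (S3), all $v_j$ vanish in the limit. Thus $\lambda_1(q_{ij}^\nu)\to\lambda_1(\mu_*|u|^2)>0$. This proves that $\lambda_1(q_{ij})>0$ for all positive solutions with $\beta$ near $\mu_*$.

Also $\lambda_0(q_{ij})<\lambda_0(p_i)=0$. So $0$ is not an eigenvalue for $q_{ij}$, and (2) gives $v_i=v_j$. ∎

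## 4. The complementarity problem

Fix a pattern $\mathbf k$. For $\beta<\mu_*$ use the coordinates

$$y=(d_1,\dots,d_{n-1},v_n)\in X^n,\qquad d_l=v_l-v_{l+1}.$$

Write $q_l=q_{l,l+1}$. Define $F(\beta,y)\in X^n$ by

$$F_l=\big(\|d_l\|_\infty-\lambda_{k_l}(q_l)\big)^+\,\phi_{k_l}(q_l)\quad(l<n),\qquad F_n=L^{-1}(p_nv_n),$$

with $F_l=0$ if $k_l=\infty$. By (S2) and the compactness of $X\subset Z$, the map $F$ is completely continuous over compact $\beta$-intervals. Let $\operatorname{Fix}=\{(\beta,y):y=F(\beta,y)\}$.

We use a standard device from complementarity theory: for $t\ge0$, the equation $t=(t-\lambda)^+$ means that $\lambda\ge0$ and $t\lambda=0$. Thus $d_l=F_l$ holds exactly when

$$\big(d_l=0\ \text{ and }\ \lambda_{k_l}(q_l)\ge0\big)\quad\text{or}\quad\big(d_l\in(0,\infty)\,\phi_{k_l}(q_l)\ \text{ and }\ \lambda_{k_l}(q_l)=0\big). \tag{9}$$

In both cases $Ld_l=q_ld_l$. By downward induction from $Lv_n=p_nv_n$, every fixed point solves (1). Conversely, (3) gives $\Sigma_{\mathbf k}\subset\operatorname{Fix}$.

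At a fixed point, $\ell(d_l)\ge0$, with equality only if $d_l=0$. Hence for $i<j$,

$$\ell(v_i-v_j)\ge0,\qquad\text{and}\qquad v_i=v_j\ \Longrightarrow\ v_i=v_{i+1}=\dots=v_j. \tag{10}$$

The map $F$ controls only adjacent pairs, whereas Proposition 4 needs all separated pairs. The minimum rule defining $k_{ij}$ closes this gap.

**Lemma 6.** *$\Sigma_{\mathbf k}$ is open in $\operatorname{Fix}$.*

*Proof.* Let fixed points $(\beta^\nu,y^\nu)$ converge to $(\beta,y)\in\Sigma_{\mathbf k}$. They are eventually positive by Lemma 1. Fix $i<j$ and put $h=k_{ij}$. We verify (3) for large $\nu$. Its first condition holds by (10). Passing to subsequences, we need only consider two cases.

*Case 1: $v_i^\nu=v_j^\nu$ for all $\nu$.* Choose $l\in[i,j)$ with $k_l=h$. By (10), $q^\nu_{ij}=q_l^\nu$. So $\lambda_h(q_{ij}^\nu)\ge0$ by (9).

*Case 2: $v_i^\nu\ne v_j^\nu$ for all $\nu$.* Then $0$ is an eigenvalue for $q_{ij}^\nu$. By (S4) it suffices to show that $\lambda_h(q_{ij})=0$.

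If $v_i\ne v_j$, this is part of (3). Suppose $v_i=v_j$. Along a subsequence, $d_l^\nu\ne0$ for some fixed $l\in[i,j)$. Then $\lambda_{k_l}(q_l^\nu)=0$, and $q_l^\nu\to q_l=q_{ij}$ by (10). Since $h\le k_l$,

$$0\le\lambda_h(q_{ij})\le\lambda_{k_l}(q_{ij})=0. \qquad ∎$$

Let $Y$ be the slice of $\Sigma_{\mathbf k}$ at $\beta^*$. By Lemma 5,

$$Y=\{(0,\dots,0,g(\beta^*)^{-1/2}w):w\in W\}.$$

It is compact by Proposition 4 and Lemma 1. By Lemma 6 it is isolated from the other fixed points.

**Lemma 7.** *The Leray–Schauder degree of $I-F(\beta^*,\cdot)$ on a small neighbourhood of $Y$ is nonzero.*

*Proof.* On $Y$ we have $d_l=0$ and $\lambda_{k_l}(q_l)\ge\lambda_1(q_l)>0$. So $F_1=\dots=F_{n-1}=0$ near $Y$. By the reduction property and a scaling, the degree equals that of $w\mapsto w-L^{-1}(w^3)$ near $W$.

In case (R), $W$ is a single point at which $L-3w^2$ has trivial radial kernel [10]. The degree is therefore $\pm1$.

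In case (B) we follow [7]. Let $T_\tau(w)=L^{-1}((w^+)^3+\tau)$ for $\tau\ge0$. Its fixed points are nonnegative. Testing with the first eigenfunction $e>0$ of $L$ gives

$$\tau\int e=\int(\Lambda w-w^3)e\le\Lambda^{3/2}\int e.$$

So there are no fixed points for $\tau>\Lambda^{3/2}$.

For bounded $\tau$ the fixed points are bounded. Otherwise the rescaling in Proposition 4 would give a nonzero bounded solution $U\ge0$ of $-U''-\frac{d-1}rU'=U^3$ in one of the three cases. Lemma 3 excludes this: apply it to $(\mu_1^{-1/2}U,0,\dots,0)$ with $\beta=0$ and one block.

Hence $I-T_0$ has degree $0$ on large balls. Its zero set is $\{0\}\cup W$, and $0$ has index $1$. So its degree near $W$ is $-1$.

Finally use the homotopy $L^{-1}((w^+)^3-s(w^-)^3)$, $0\le s\le1$. Near $W$ we have $\|w^-\|_\infty^2<\Lambda$, and testing with $w^-$ shows that fixed points there have $w^-=0$. The homotopy is thus admissible, and the required degree is $-1$. ∎

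## 5. Proofs of the theorems

We use two topological facts. The first is Whyburn's lemma, as in [15]. The second is elementary.

* **(T1)** Let $M_0$ be a component of a compact metric space $M$, and let $M'$ be a closed subset disjoint from $M_0$. Then $M$ is a disjoint union of compact sets $M_1\supset M_0$ and $M_2\supset M'$.
* **(T2)** If a connected space is the union of two closed sets with exactly one common point, then both sets are connected.

### Proof of Theorem A

Points of $\Sigma_{\mathbf k}$ are $\mathcal P(\mathbf k)$-locked, so $\beta>\theta_{\mathbf k}$ by Lemma 2.

**(b)** Apply Proposition 4 with $K$ equal to the largest finite $k_l$. Since $\Sigma_{\mathbf k}$ is closed, this gives compactness. For the lower bound, take a block $A$ with $\theta_A=\theta_{\mathbf k}$. Then $g_A(\beta)\le C(\beta-\theta_A)$ on $(\theta_A,0)$, and Lemma 2 applies.

**(c)** This follows from (10) and Lemma 2.

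**(a)** Put $\Sigma'=\Sigma_{\mathbf k}\cap\{\beta\le\beta^*\}$, and identify $Y$ with $\{\beta^*\}\times Y$. Suppose no component of $\Sigma'$ that meets $Y$ covers $(\theta_{\mathbf k},\beta^*]$.

Each such component then lies in $\{\beta>\beta'\}$ for some $\beta'>\theta_{\mathbf k}$. Apply (T1) to the compact set $\Sigma'\cap\{\beta\ge\beta'\}$ and its slice at $\beta'$. This shows that the component lies in a compact, relatively open subset of $\Sigma'$.

Finitely many of these subsets cover $Y$. Their union $M$ is compact, and by Lemma 6 it is open in $\operatorname{Fix}\cap\{\beta\le\beta^*\}$. So a small neighbourhood $O$ of $M$ in $(-\infty,\beta^*]\times X^n$ is bounded and has no fixed points on its relative boundary.

By homotopy invariance, the degree of $I-F(\beta,\cdot)$ on the slice $O_\beta$ does not depend on $\beta$. It is zero for very negative $\beta$, where the slice is empty. It is nonzero at $\beta^*$ by Lemma 7. This is a contradiction.

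Hence some component of $\Sigma'$ covers $(\theta_{\mathbf k},\beta^*]$, and it meets some $\mathcal T_w$ at $\beta^*$. By Lemma 5, the part of $\mathcal T_w$ with $\beta\ge\beta^*$ lies in $\Sigma_{\mathbf k}$. This proves (a).

**(d)** A point of $\mathcal T_w$ lies in $\Sigma_{\mathbf k}$ exactly when $\lambda_\kappa(f(\beta)w^2)\ge0$. By (S3) this means $f(\beta)\le\sigma_\kappa$, that is, $\beta\ge\beta_\kappa$. Every component with full projection contains such an arc, by Lemma 5. So it is unique if $W=\{w\}$.

Suppose a point of this arc is a limit of non-locked points of $\Sigma_{\mathbf k}$. By (9), $\lambda_{k_l}(fw^2)=0$ there for some $l$. Since $0\le\lambda_\kappa\le\lambda_{k_l}$, we get $\lambda_\kappa(fw^2)=0$, so the point is $x_\kappa$. Thus $\mathcal B_{\mathbf k}$ is closed. It is connected by (T2), and it covers $(\theta_{\mathbf k},\beta_\kappa]$ by (a). ∎

By Lemma 5, $\mathcal B_{\mathbf k}\subset\{\beta<\beta^*\}$.

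### Proof of Theorem B

*Existence in (a).* For finite $\mathbf k$, the set $\mathcal C_{\mathbf k}$ has a point over every $\beta<\mu_*$. If $\beta\le\theta_{\{l,l+1\}}$ for all $l$, then all $d_l\ne0$ by Theorem A(c). So $\ell(v_1)>\dots>\ell(v_n)$. The definition of $\Sigma_{\mathbf k}$ gives $z(v_i-v_j)=k_{ij}$.

*Existence in (b).* It suffices to show that every ultrametric array equals some $(k_{ij})$ after relabelling. Let $m$ be its least entry. The relation "$i=j$ or $z_{ij}>m$" is an equivalence relation with at least two classes, and $z_{ij}=m$ between different classes. List the classes consecutively, order each one by induction on $n$, and put $k_l=z_{l,l+1}$.

*Necessity in (a) and (b).* Suppose $\beta>-\sqrt{\mu_i\mu_j}$. Consider the arrays with $z_{ij}=h$ and all other entries equal to $1$. They are ultrametric, and they have the form required in (a) when $j=i+1$.

Apply Proposition 4 with $K=1$ and with $\{i,j\}$ as the only non-singleton block. The solutions realizing these arrays, for all $h$ together, form a relatively compact set. They satisfy $\lambda_h(q_{ij})=0$. By (S2), only finitely many $h$ occur.

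*Part (c).* If $\beta>\bar\beta$, Proposition 4 with one block bounds all positive solutions. If $\beta\le\bar\beta$, take $\mathbf k=(h,\dots,h)$. Theorem A(a) and (c) give a solution with $v_1\ne v_n$, hence with $\lambda_h(q_{1n})=0$. By (S2), these solutions are unbounded as $h\to\infty$. ∎

### Proof of Theorem C

**(a)** A point of $\mathcal B_h^A\setminus\{x_h\}$ determines $A$ as the set of indices at which $\ell(v_j)$ is largest. This gives disjointness. Unboundedness, covering and blow-up follow from Theorem A, since for $n\ge3$ one of $A,A^c$ has at least two elements. Connectedness gives $\mathcal B_h^A\cup\mathcal B_h^{A^c}\subset\mathcal S_h^A$.

For the converse, fix $i\in A$ and $j\notin A$. At every point of $\mathcal S_h^A$, zero is an eigenvalue for $q_{ij}$. Its index is locally constant by (S4), so $\lambda_h(q_{ij})=0$ throughout $\mathcal S_h^A$. In particular, $x_h$ is the only locked point of $\mathcal S_h^A$.

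The closed subsets $\{\ell(v_i-v_j)\ge0\}$ and $\{\ell(v_i-v_j)\le0\}$ of $\mathcal S_h^A$ therefore meet only at $x_h$. They are connected by (T2). By (3) they lie in $\mathcal B_h^A$ and $\mathcal B_h^{A^c}$, respectively.

**(b)** Put $\mathcal P=\mathcal P(\mathbf k)$ and $\mathcal B=\mathcal B_{\mathbf k^K}$. Let $M$ be the set of $\mathcal P$-locked points of $\mathcal B$. It contains $x_\kappa$, is closed, and lies over $[\theta_{\mathbf k},\beta^*]$. So it is compact by Theorem A(b) for $\mathbf k^K$. Also $M\subset\Sigma_{\mathbf k}$, because $k^K_{ij}=k_{ij}$ whenever the latter is finite.

Let $D$ be the closure of $\mathcal B\setminus M$. It is nonempty because $\mathcal B$ covers $(-\infty,\beta_\kappa]$. The component $M_0$ of $x_\kappa$ in $M$ must meet $D$. Otherwise (T1), with $M'=M\cap D$, would split $\mathcal B$ into the disjoint nonempty closed sets $M_1$ and $M_2\cup D$.

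Choose $\xi_K\in M_0\cap D$. Then $\xi_K\in\mathcal C_{\mathbf k}$. By (9) and continuity, $\lambda_K(q_l)=0$ at $\xi_K$ for some $l$ with $k_l=\infty$. At locked points of $\Sigma_{\mathbf k}$ we have $\lambda_K(q_l)>\lambda_\kappa(q_l)\ge0$. So $\xi_K\in\mathcal B_{\mathbf k}\setminus\mathcal T_w$.

By (S2), $\xi_K$ leaves every compact set as $K\to\infty$. By Theorem A(b), its parameter tends to $\theta_{\mathbf k}$. ∎

### Proof of Theorem D

**(a)** Inequality (4) uses no symmetry, and it gives the claim.

**(b)** Put $e_{ij}=v_i-v_j$. Test the equation for $e_{ij}$ with $e_{il}$, test the equation for $e_{il}$ with $e_{ij}$, and subtract. Since $q_{ij}-q_{il}=e_{jl}(v_i+v_j+v_l)$, we obtain

$$\int e_{ij}\,e_{il}\,e_{jl}\,(v_i+v_j+v_l)=0. \tag{11}$$

Suppose solutions with $v_i,v_j,v_l$ pairwise distinct converge to $x_h$. Let $e^\nu$ be one of the three differences, normalized in $E$, and let $q^\nu$ be its potential. Then $q^\nu\to\sigma_hw^2$ in $L^2$. Along a subsequence, $e^\nu\to e$ weakly in $E$ and strongly in $L^4$. Hence $Le=\sigma_hw^2e$ and

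$$1=\int q^\nu(e^\nu)^2\to\sigma_h\int w^2e^2 .$$

So $e$ is a nonzero multiple of $\psi$. Divide (11) by the three norms and pass to the limit. This gives $\int w\psi^3=0$, a contradiction.

Thus every solution near $x_h$ has at most two distinct profiles. For each two-block partition, the Crandall–Rabinowitz theorem gives exactly one curve of such solutions besides $\mathcal T_w$, as noted in [1, Remark 5.7(b)]. ∎
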